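\documentclass[10pt]{amsart}
\usepackage{amssymb,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{reco}[thm]{Recollection}
\newtheorem{rema}[thm]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sE}{\mathcal E}
\newcommand{\sN}{\mathcal N}
\newcommand{\sL}{\mathcal L}
\newcommand{\hX}{\overline X}
\newcommand{\hY}{\overline Y}
\newcommand{\mX}{X^\infty}
\newcommand{\iX}{X^\circ}
\newcommand{\bcube}{\overline\square}
\newcommand{\uO}{\underline{\mathcal O}}
\newcommand{\uOm}{\underline\Omega}
\newcommand{\MOm}{\underline{\mathrm M}\Omega}
\newcommand{\MSm}{\underline{\mathbf M}\mathbf{Sm}}
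\newcommand{\MCor}{\underline{\mathbf M}\mathbf{Cor}}
\newcommand{\MDM}{\underline{\mathbf M}\mathbf{DM}^{\mathrm{eff}}}
\newcommand{\MNis}{\underline{\mathrm M}\mathrm{Nis}}
\newcommand{\MZar}{\underline{\mathrm M}\mathrm{Zar}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\Cor}{\mathbf{Cor}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Perf}{Perf}

\begin{document}
\title{Hodge cohomology with modulus over a base scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Hodge cohomology with modulus is represented in the category of motives with modulus over every regular Noetherian base of finite dimension, in any characteristic and without resolution of singularities. More precisely, the modulus Hodge sheaves of Kelly--Miyazaki have the required cohomology if and only if the base is Du Bois. Over a complex variety which is not Du Bois, no object represents it.
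\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Motives with modulus, due to Kahn, Miyazaki, Saito and Yamazaki \cite{KMSY1,KMSY3}, enlarge Voevodsky's motives so as to accommodate cohomology theories which distinguish $X\times\A^1$ from $X$. Hodge cohomology is the basic test case. For a normal crossings modulus pair $\sX=(\hX,\mX)$ over a base $S$, put
\[
\sE^q_\sX:=\Omega^q_{\hX/S}(\log|\mX|)(\mX-|\mX|).
\]
After treating $q=0$ in \cite{KM1}, Kelly and Miyazaki proved the following.

\begin{thm}[{\cite[Theorem 1.3]{KM2}}]\label{thm:KM}
Let $k$ be a field of characteristic $0$ and let $q\geq0$. There is an object of $\MDM_k$ which represents $H^*_\Zar(\hX,\sE^q_\sX)$ on normal crossings modulus pairs over $k$.
\end{thm}

Koizumi \cite{Koi} extended this to perfect fields admitting resolution of singularities, and Shiho \cite{Shi} proved a Hodge--Witt version under the same hypothesis. Koizumi--Miyazaki--Saito \cite{KMS} avoid resolution over a perfect field by working in a different category, which is built from log smooth pairs alone and has no transfers.

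These results all concern a perfect base field. However, $\MDM_S$ was constructed over a general base in \cite{KM21}, partly in order to compare characteristic $0$ with characteristic $p$. We determine the bases over which the construction of Kelly--Miyazaki works. Throughout, $S$ is a reduced separated Noetherian scheme of finite Krull dimension. We write $\MOm^q$ for the sheafification of their modulus Hodge presheaf, formed relative to $S$ (Definition \ref{def:MOm}, Remark \ref{rem:KM}).

\begin{thm}\label{thm:regular}
Suppose that $S$ is regular, and let $q\geq0$. Then $\MOm^q$ has transfers and defines an object of $\MDM_S$. For every normal crossings modulus pair $\sX$ over $S$ and every $n\in\Z$, there is a natural isomorphism
\begin{equation}\label{eq:main}
\Hom_{\MDM_S}(M(\sX),\MOm^q[n])\cong H^n_\Zar(\hX,\sE^q_\sX).
\end{equation}
\end{thm}

For example, $S$ may be the spectrum of an imperfect field, of $\Z$, or of a ramified regular local ring. An empty modulus gives relative Hodge cohomology, and a reduced modulus gives its logarithmic version. The transfers commute with $d$, so we also obtain de Rham cohomology with its Hodge filtration.

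\begin{cor}\label{cor:dR}
Suppose that $S$ is regular. For each $i\geq0$, the complex $\MOm^{\geq i}$ is an object of $\MDM_S$ which represents the hypercohomology $H^*_\Zar(\hX,\sE^{\geq i}_\sX)$ on normal crossings modulus pairs.
\end{cor}

The exact condition on $S$ is weaker than regularity. Let $\uO_S$ be the complex of Zariski sheaves $U\mapsto R\Gamma_{\mathrm{cdh}}(U,\OO)$. We call $S$ \emph{Du Bois} if $\OO_S\to\uO_S$ is a quasi-isomorphism. For complex varieties this is the usual notion \cite{HJ}.

\begin{thm}\label{thm:DB}
For each $q\geq0$, the following are equivalent.
\begin{enumerate}
\item $S$ is Du Bois.
\item $H^*_{\MNis}(\sX,\MOm^q)\to H^*_{\MNis}(\sX\otimes\bcube,\MOm^q)$ is an isomorphism for every modulus pair $\sX$ over $S$.
\item $H^*_\Zar(\hX,\sE^q_\sX)\to H^*_{\MNis}(\sX,\MOm^q)$ is an isomorphism for every normal crossings modulus pair $\sX$ over $S$.
\end{enumerate}
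If they hold, then so do the conclusions of Theorem \ref{thm:regular} and Corollary \ref{cor:dR}.
\end{thm}

Over such a base we compute the left side of \eqref{eq:main} for every modulus pair, however singular its total space is; see \eqref{eq:all}. Over $\mathbb C$, the Du Bois condition cannot be avoided by choosing another object.

\begin{thm}\label{thm:converse}
Let $S$ be of finite type over $\mathbb C$. Then $S$ is Du Bois if and only if there is an object $E\in\MDM_S$ with isomorphisms
\begin{equation}\label{eq:E}
\Hom_{\MDM_S}(M(\sX),E[n])\cong H^n_\Zar(\hX,\sE^0_\sX)\qquad(n\in\Z)
\end{equation}
for all normal crossings modulus pairs $\sX$, natural for ambient morphisms.
\end{thm}

Thus the analogue of Theorem \ref{thm:KM} holds over a nodal curve, and fails over the affine cone on a smooth plane quartic. For a general $S$ we prove less than the converse in Theorem \ref{thm:converse}: the existence of $E$ forces $\OO_S\to\uO_S$ to split locally (Proposition \ref{prop:split}).

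The proof replaces resolutions by compact spaces of absolute values. After a review (\S\ref{sec:review}), we bound traces of differential forms over valued fields (\S\ref{sec:valued}). This bound gives a vanishing theorem on the non-archimedean unit disc, and hence a K\"unneth formula for Du Bois complexes relative to $S$ (\S\ref{sec:DB}). We express the cohomology of $\MOm^q$ through these complexes (\S\ref{sec:MOm}), construct transfers (\S\ref{sec:tr}), and deduce cube and blow-up invariance (\S\ref{sec:inv}). The theorems are assembled in \S\ref{sec:real}.

Several ideas come from elsewhere. The lattices of \S\ref{sec:valued} are those of Temkin's K\"ahler seminorm \cite{Tem16}; see also \cite{Hub}. For functions, the vanishing on the disc is due to Bartenwerfer and van der Put \cite{Bart,vdP}, and Bartenwerfer's work has been used for related purposes in \cite{MRS}. The study of cdh differentials through valuation rings follows Huber--Kelly \cite{HK}.

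\subsection*{Notation and Convention}
We write $\Sch_S$ for the category of separated $S$-schemes of finite type. Products and differentials are relative to $S$. The cone of $\OO_S\to\uO_S$ is denoted by $C_S$. On compact Hausdorff spaces we freely use proper base change, and the compatibility of sheaf cohomology with filtered colimits of sheaves and cofiltered limits of spaces \cite{Bre}. We also use that henselian valuation rings give a conservative family of points for the cdh topology \cite{GK}.

\section{Review of motives with modulus over a base}\label{sec:review}

The reference for this section is \cite{KM21}, with base pair $(S,\varnothing)$.

\begin{defi}
A \emph{modulus pair} $\sX=(\hX,\mX)$ over $S$ consists of $\hX\in\Sch_S$ and an effective Cartier divisor $\mX$ whose complement $\iX$ is smooth over $S$. The letter $x$ will denote a local equation of $\mX$. An \emph{ambient morphism} $\sX\to\sY$ is an $S$-morphism $f:\hX\to\hY$ with $\mX\geq f^*Y^\infty$. It is an \emph{abstract admissible blow-up} if $f$ is proper, $\mX=f^*Y^\infty$ and $\iX\cong Y^\circ$. Inverting these gives the category $\MSm_S$. We put $\sX\otimes\bcube=(\hX\times\PP^1,\ \mX\times\PP^1+\hX\times\infty)$.

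We say that $\sX$ has \emph{normal crossings} if, \'etale locally, there is an \'etale map $\hX\to\A^n_S$ such that $\mX$ is defined by $t_1^{r_1}\cdots t_m^{r_m}$ with all $r_i>0$. Then $|\mX|$ is the divisor defined by $t_1\cdots t_m$.
\end{defi}

Let $\Cor_S(X,Y)$ be the group of universally integral relative cycles on $X\times Y$ over $X$ with support finite over $X$ \cite{SV}. Such a cycle $\alpha$ has a fibre $\alpha_K$ at each field-valued point $\Spec K\to X$. This is a zero-cycle on $Y_K$, and it is compatible with extensions of $K$.

The category $\MCor_S$ has as morphisms those $\alpha\in\Cor_S(\iX,Y^\circ)$ such that the closure $\overline Z\subset\hX\times\hY$ of each component is proper over $\hX$, and $\mX\geq Y^\infty$ on the normalisation of $\overline Z$. Zariski and Nisnevich coverings of total spaces generate the $\MZar$- and $\MNis$-topologies on $\MSm_S$. The category $\MDM_S$ is the localisation of $D(\mathrm{Shv}_{\MNis}(\MCor_S))$ at the maps $\Z_{\mathrm{tr}}(\sX\otimes\bcube)\to\Z_{\mathrm{tr}}(\sX)$. We identify it with the full subcategory of local objects.

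\begin{reco}\label{reco}
We use three facts from \cite[Chapters 3--6]{KM21}.
\begin{enumerate}
\item Let $A$ be a local ring of $\varprojlim\hY$, the limit being over the abstract admissible blow-ups $\sY\to\sX$. If $x\notin A^\times$, then $\mathfrak p=\bigcap x^nA$ is prime, $A[1/x]=A_{\mathfrak p}$, $\mathfrak p=\mathfrak pA_{\mathfrak p}$, and $A/\mathfrak p$ is a valuation ring. See also \cite[\S2]{Tem11}.
\item For a complex of presheaves $E$ on $\MSm_S$, hypercohomology is given by
\[H^n_{\MNis}(\sX,E)=\varinjlim_{\sY\to\sX}H^n_{\mathrm{Nis}}(\hY,E_\sY).\]
In particular $\sX$ has cohomological dimension at most $\dim\hX$.
\item For a complex $E$ of sheaves with transfers, $\Hom(\Z_{\mathrm{tr}}(\sX),E[n])=H^n_{\MNis}(\sX,E)$ in the derived category.
\end{enumerate}
As over a field \cite[Theorem 4.6.3]{KMSY1}, (3) is Voevodsky's argument. Over an $\MNis$-local pair, the closure of a correspondence is a disjoint union of henselian local schemes, over which Nisnevich coverings split. Hence injective sheaves with transfers are acyclic.
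\end{reco}

\section{Differential forms on valued fields}\label{sec:valued}

\subsection{Logarithmic lattices}
A \emph{valued field} is a field $K$ with a real non-archimedean absolute value, possibly trivial, and a morphism $\Spec K^\circ\to S$. Here $K^\circ$ is the valuation ring. We write $K^{\circ\circ}$ for its maximal ideal and $\widetilde K$ for its residue field.

\begin{defi}
Let $P^q(K)\subset\Omega^q_K$ be the $K^\circ$-span of the forms $\dlog a_1\wedge\dots\wedge\dlog a_q$ with $a_i\in K^\times$. For $r>0$ put
\[
N^q_r(K)=\{h\in K:|h|<r\}\cdot P^q(K),\qquad Q^q_r(K)=\Omega^q_K/N^q_r(K).
\]
We omit $r$ when $r=1$.
\end{defi}

The module $P^q(K)$ contains the image of $\Omega^q_{K^\circ}$. So $Q^q(K)$ is a torsion $K^\circ$-module, unless the absolute value is trivial, in which case $Q^q(K)=\Omega^q_K$. Note also that $dN^q_r\subset N^{q+1}_r$.

\begin{lemma}[cf.\ \cite{Tem16}]\label{lem:lattice}\
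\begin{enumerate}
\item $N^q(K)$ is the image of $\ker(\Omega^q_{K^\circ}\to\Omega^q_{\widetilde K})$. In particular, lifting forms defines a map $\iota:\Omega^q_{\widetilde K}\to Q^q(K)$.
\item $Q^q_r(K)\to Q^q_r(\widehat K)$ is an isomorphism.
\item Let $K$ be henselian. If a finite extension $L/K$ is unramified, or has degree invertible in $K^\circ$, then $P^q(L)=L^\circ P^q(K)$. In the unramified case, $Q^q(L)=Q^q(K)\otimes_{K^\circ}L^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the absolute value is non-trivial.

(1) The kernel is $K^{\circ\circ}\Omega^q_{K^\circ}+dK^{\circ\circ}\wedge\Omega^{q-1}_{K^\circ}$, which maps into $N^q(K)$. Conversely, take $h\dlog a_1\wedge\dots\wedge\dlog a_q$ with $0<|h|<1$ and $q\geq1$. If $|K^\times|$ is discrete, we may assume that each $a_i$ is a unit or a fixed uniformiser $\pi$, and we use $h\dlog\pi=(h/\pi)d\pi$. Otherwise $K^\times$ is generated by the elements $a$ with $|h|^{1/q}<|a|\leq1$. For such $a_i$, the form is $(h/a_1\cdots a_q)\,da_1\wedge\dots\wedge da_q$, whose coefficient is in $K^{\circ\circ}$.

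(2) Let $\Lambda$ be the universal $K^\circ$-module with an $S$-derivation $D:K^\circ\to\Lambda$ and a homomorphism $\delta:K^\times\to\Lambda$ such that $Da=a\,\delta a$ for $0\neq a\in K^\circ$. Then $\Lambda\otimes K=\Omega^1_K$, and
\[\textstyle Q^q_r(K)=\bigwedge^q\Lambda\otimes_{K^\circ}K/\{|h|<r\}.\]
Let $0\neq\pi\in K^{\circ\circ}$. A pair $(D,\delta)$ with values in a module killed by $\pi$ factors through $K^\circ/\pi$ and $K^\times/(1+\pi K^\circ)$. These are unchanged by completion, and hence so is $\Lambda/\pi$. This suffices, since $K/\{|h|<r\}$ is a torsion module which is also unchanged.

(3) In the unramified case, use $L^\times=K^\times(L^\circ)^\times$, $L^{\circ\circ}=K^{\circ\circ}L^\circ$, and the fact that $K^\circ\to L^\circ$ is \'etale. In the other case $L/K$ is tame. So it remains to treat $L=K(z)$ with $z^\ell=a\in K$, where $\ell$ is a prime invertible in $K^\circ$ and $|z|\notin|K^\times|$. For $b=\sum_{i<\ell}c_iz^i\neq0$ we have $|b|=\max|c_iz^i|$, and
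\[\dlog b=\sum_{c_i\neq0}\frac{c_iz^i}{b}\Bigl(\dlog c_i+\frac i\ell\dlog a\Bigr).\qedhere\]
\end{proof}

\subsection{Traces}
Every finite field extension $L/K$ has a trace $\Tr_{L/K}:\Omega^*_{L/\Z}\to\Omega^*_{K/\Z}$. For a finite $K$-algebra $B$, put
\[\Tr_{B/K}\omega=\sum_{y\in\Spec B}\operatorname{length}(B_y)\Tr_{\kappa(y)/K}\omega(y).\]
We use the following standard properties (\cite[\S16]{Kun}, \cite[Appendix A]{KSY}).
\begin{enumerate}
\item[(T1)] $\Tr_{L/K}$ is $\Omega^*_{K/\Z}$-linear, transitive, commutes with $d$, and is the usual trace in degree $0$.
\item[(T2)] $\Tr_{L/K}\dlog a=\dlog\mathrm{Nm}_{L/K}a$.
\item[(T3)] $\Tr_{B/K}$ commutes with arbitrary extensions of the field $K$.
\end{enumerate}
By linearity, the traces pass to forms relative to $S$.

\begin{lemma}\label{lem:mono}
Let $B=A[z]/(f)$ with $f$ monic, and put $\chi(u)=\det_A(1-zu\mid B)$. For every map from $A$ to a field $K$, we have
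\begin{equation}\label{eq:chi}
\sum_{i\geq0}\Tr_{B_K/K}(z^idz)\,u^{i+1}=-d\chi/\chi,
\end{equation}
where $d$ acts on the coefficients. Consequently, for each $\omega\in\Omega^q_B$ there is a form in $\Omega^q_A$ whose image in every such $\Omega^q_K$ is $\Tr_{B_K/K}\omega$.
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:chi} are sums over the points of $B_K$, weighted by length. So we may assume that $B_K$ is a field $L$. Apply (T2) to $1-zu\in L(u)$, work modulo $du$, and expand in powers of $u$. The last claim follows because the $z^i$ and $z^idz$ generate $\Omega^*_B$ over $\Omega^*_A$.
\end{proof}

\begin{prop}\label{prop:trace}
Let $K$ be a valued field.
\begin{enumerate}
\item Let $L/K$ be finite. If $\omega\in\Omega^q_L$ lies in $N^q(L)$ for every extension of the absolute value to $L$, then $\Tr_{L/K}\omega\in N^q(K)$.
\item Let $B$ be a finite free $K^\circ$-algebra and $\omega\in\Omega^q_B$. The class of $\Tr_{B_K/K}\omega$ in $Q^q(K)$ is $\iota(\Tr_{B_{\widetilde K}/\widetilde K}\omega)$.
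\end{enumerate}
\end{prop}

\begin{proof}
We may assume that the absolute value is non-trivial. We reduce to prime degree, in the manner of Bass--Tate \cite{BT}. By (T3), we may replace $K$ by any valued extension $K'$ for which $Q^q(K)\to Q^q(K')$ is injective. So we may assume that $K$ is complete. If $[L:K]$ is invertible in $K^\circ$, then (1) follows from Lemma \ref{lem:lattice}(3) and $\Tr(L^{\circ\circ})\subset K^{\circ\circ}$. Hence $Q^q(K)\to Q^q(L)$ is injective for such $L$.

If $\widetilde K$ has characteristic $0$, we may therefore pass to an algebraic closure of $K$. If it has characteristic $p$, we may pass to the fixed field of a Sylow $p$-subgroup of the absolute Galois group. Now $K$ is henselian, and every non-trivial finite extension is a tower of extensions of degree $p$.

(1) By transitivity, assume that $L=K(z)$ has degree $p$. Polynomials of degree $<p$ split over $K$, so $L^\times$ is generated by $K^\times$ and the elements $z-c$ with $c\in K$. Given finitely many $c_j\in K$, translate $z$ by one which is nearest to it. Then
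\begin{equation}\label{eq:near}
|z|\leq|z-c_j|\quad\text{and}\quad|c_j|\leq|z-c_j|\qquad\text{for all }j,
\end{equation}
so every $\dlog(z-c_j)$ lies in $L^\circ\dlog z+L^\circ P^1(K)$. It follows that $N^q(L)$ is generated by $L^{\circ\circ}P^q(K)$ and the groups $h\dlog(z-c_0)\wedge P^{q-1}(K)$, for $|h|<1$ and $c_0\in K$. By linearity, it suffices to treat $\omega=h\dlog(z-c_0)$.

Write $g=h/(z-c_0)=b\prod_{j\geq1}(z-c_j)$ with $b\in K$, and arrange \eqref{eq:near} for all $j\geq0$. Then $\omega=g\,dz-g\,dc_0$, and $g\,dc_0\in L^{\circ\circ}P^1(K)$. Expanding the product gives $g=\sum b_iz^i$ with $b_i\in K$ and $|b_iz^{i+1}|\leq|gz|\leq|h|<1$. The coefficient $e_j$ of $u^j$ in $\chi$ satisfies $|e_j|\leq|z|^j$. So by \eqref{eq:chi}, $\Tr(z^idz)$ is a sum of terms $e\dlog e_j$ with $|e|\leq|z|^{i+1}$. Thus $\Tr(g\,dz)\in N^1(K)$.

(2) By (1), the trace induces $Q^q(L)\to Q^q(K)$ for each finite $L/K$. We claim that
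\begin{equation}\label{eq:iota}
\Tr_{L/K}\circ\,\iota=\frac{[L:K]}{[\widetilde L:\widetilde K]}\;\iota\circ\Tr_{\widetilde L/\widetilde K}.
\end{equation}
We may assume $[L:K]=p$. If $\widetilde L=\widetilde K$, this is linearity. Otherwise $\widetilde L=\widetilde K(\tilde z)$ has degree $p$, and the characteristic polynomial of a lift $z$ reduces to that of $\tilde z$. The claim holds for $\tilde z^i$ by Newton's formulas and for $\tilde z^id\tilde z$ by \eqref{eq:chi}, hence in general.

As $K$ is henselian, we may assume that $B$ is local, with residue field $k$. Let $L_j$ and $n_j$ be the residue fields and lengths of the local rings of $B_K$. Each map $B\to L_j^\circ$ is local. By \eqref{eq:iota}, the class of $\Tr_{B_K/K}\omega$ is
\[\frac{\sum_jn_j[L_j:K]}{[k:\widetilde K]}\;\iota\bigl(\Tr_{k/\widetilde K}(\omega|_k)\bigr).\]
The numerator is the rank of $B$, so the fraction is the length of $B_{\widetilde K}$.
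\end{proof}

\section{The Du Bois complexes}\label{sec:DB}

\subsection{Construction and descent}
Let $T$ be a quasi-compact separated $S$-scheme. As in \cite{Thu}, let $T^\beth$ be the set of pairs $v=(y,|\cdot|_v)$, where $y\in T$ and $|\cdot|_v$ is an absolute value on $K_v:=\kappa(y)$ such that $\Spec K_v\to T$ extends to $\Spec K_v^\circ$. We call $y$ the \emph{support} of $v$. The image of the closed point of $\Spec K_v^\circ$ is its \emph{centre}.

If $T=\Spec A$, then $T^\beth$ is the closed subspace of $[0,1]^A$ formed by the multiplicative non-archimedean seminorms. In general, $T^\beth$ is glued from finitely many such spaces along closed subspaces, so it is compact Hausdorff. The support map $\sigma:T^\beth\to T$ is continuous.

Let $r$ be a positive continuous function on an open subset of $T^\beth$, and let $\omega$ be a form defined near $\sigma(v)$. The condition $\omega(v)\in N^q_{r(v)}(K_v)$ is open in $v$. Indeed, if it holds, then near $\sigma(v)$ the form $\omega$ is a sum of terms
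\[h\dlog a_1\wedge\dots\wedge\dlog a_q\qquad\text{and}\qquad c\,db\wedge\dlog a_2\wedge\dots\wedge\dlog a_q,\]
where the $a_i$ are units, $|h|_v<r(v)$ and $|b|_v=0$. These terms satisfy the condition wherever $|h|<r$ and $|cb|<r$. Hence $\sigma^{-1}\Omega^q_T$ has a quotient sheaf $Q^q_r$ with stalks $Q^q_{r(v)}(K_v)$.

A non-trivial $v$ lies on the path $v^u=(y,|\cdot|_v^u)$, $u\in[0,\infty]$. It runs from the trivial absolute value at the support to the trivial absolute value at the centre. We call the part $0<u<\infty$ a \emph{ray}. The sheaf $Q^q$ is constant on each ray.

\begin{defi}
For a closed subscheme $Z\subset T$, put
\[\uOm^q(T,Z)=R\Gamma_c(T^\beth\setminus Z^\beth,Q^q),\qquad\uOm^q(T)=\uOm^q(T,\varnothing).\]
Thus $\uOm^q(T,Z)$ is the fibre of $\uOm^q(T)\to\uOm^q(Z)$.
\end{defi}

\begin{prop}\label{prop:descent}\
\begin{enumerate}
\item $\uOm^q$ satisfies cdh descent on $\Sch_S$.
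\item On affine schemes, $\uOm^q$ commutes with filtered colimits of rings.
\item If $A\to A'$ is \'etale, then $\uOm^q(A)\otimes_AA'\cong\uOm^q(A')$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T'\to T$ be \'etale, $v\in T^\beth$ and $K=\widehat K_v$. Then $T'\times_T\Spec K^\circ$ is the disjoint union of a scheme with empty special fibre and of finitely many $\Spec L^\circ$, with $L/K$ unramified. These $L$ are the completed fields of the points of $T'^\beth$ over $v$.

(1) Consider a Nisnevich square or an abstract blow-up square, given by $f:T'\to T$ and an open, respectively closed, subscheme $Z\subset T$. In both cases $Z^\beth$ is closed, with preimage $(f^{-1}Z)^\beth$. A point outside $Z^\beth$ has exactly one preimage, and the two completed fields agree. This follows from the above in the first case, and from the valuative criterion in the second. By Lemma \ref{lem:lattice}(2) and proper base change, the two open complements have the same $R\Gamma_c$. So $\uOm^q$ makes the square homotopy cartesian, and this implies descent \cite{Voe}.

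(2) For $A=\varinjlim A_i$ we have $(\Spec A)^\beth=\varprojlim(\Spec A_i)^\beth$, and $Q^q$ commutes with filtered colimits of valued fields.

(3) We have $Q^q\otimes_AA'\cong Rf_*Q^q$, because by Lemma \ref{lem:lattice} both stalks at $v$ are $\bigoplus_LQ^q(K)\otimes_{K^\circ}L^\circ$. The part with empty special fibre contributes nothing, since it is empty if $v$ is trivial and $Q^q(K)$ is torsion otherwise. Finally, $R\Gamma$ commutes with $\otimes_AA'$ by Lazard's theorem.
\end{proof}

Hence, for $T\in\Sch_S$, the assignment $U\mapsto\uOm^q(U,Z\cap U)$ is a quasi-coherent complex $\uOm^q_{T,Z}$ on $T$. Put $\Pi^q(T)=\prod_{y\in T}\Omega^q_{\kappa(y)}$. Restriction to the trivial absolute values gives a map
\[H^0\uOm^q(T)\to\Pi^q(T).\]
It is injective, since a section which vanishes at $v^0$ vanishes on the ray through $v$.

\begin{lemma}\label{lem:val}
Let $V$ be a valuation ring over $S$ with primes $0=\mathfrak p_0\subset\dots\subset\mathfrak p_m$. Give $K_j=\kappa(\mathfrak p_j)$ the valuation ring $V_{\mathfrak p_{j+1}}/\mathfrak p_j$ for $j<m$. Then $\uOm^q(V)$ is concentrated in degree $0$, where it consists of the families $(\omega_j)\in\Pi^q(V)$ such that $\omega_j=\iota(\omega_{j+1})$ in $Q^q(K_j)$ for all $j<m$. Every such family comes from $\Omega^q_V$.
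\end{lemma}

\begin{proof}
The space $(\Spec V)^\beth$ is an interval, made of $m+1$ trivial absolute values joined by $m$ rays. So $\uOm^q(V)$ is the two-term complex
\[\bigoplus_{j\leq m}\Omega^q_{K_j}\to\bigoplus_{j<m}Q^q(K_j),\qquad(\omega_j)\mapsto(\omega_j-\iota\omega_{j+1}).\]
This map is surjective, by descending induction on $j$.

For the last claim, induction applied to $V/\mathfrak p_1$ allows us to assume that $\omega_j=0$ for $j\geq1$. Then $\omega_0\in N^q(K_0)$. Let $J\subset\Omega^*_V$ be the differential ideal generated by $\mathfrak p_1$. By Lemma \ref{lem:lattice}(1), $\omega_0$ lifts to $J_{\mathfrak p_1}$. For $s\in V\setminus\mathfrak p_1$ we have $\mathfrak p_1=s^2\mathfrak p_1$, and hence $J=sJ$. So $\omega_0$ lifts to $J$.
\end{proof}

In particular, $\uOm^0(V)=V$ for valuation rings of finite rank, and so for all valuation rings by passage to the colimit. With Proposition \ref{prop:descent}, this gives $\uOm^0(T)=R\Gamma_{\mathrm{cdh}}(T,\OO)$ on $\Sch_S$. We therefore write $\uO=\uOm^0$. Since forms are relative to $S$, we have $\uOm^q_S=0$ for $q>0$.

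\subsection{The case of the unit disc}
Let $K$ be a complete valued field. The Berkovich unit disc $\DD=\DD_K$ is the fibre of $(\A^1_{K^\circ})^\beth\to(\Spec K^\circ)^\beth$ over the given absolute value.

\begin{prop}\label{prop:disc}
We have $R\Gamma(\DD,Q^q)=Q^q(K)[t]\oplus Q^{q-1}(K)[t]\,dt$, placed in degree $0$.
\end{prop}

\begin{proof}
The space $\DD$ is a cofiltered limit of finite trees (cf.\ \cite[Chapter 4]{Ber}). So constant sheaves are acyclic, and $H^i(\DD,-)=0$ for $i\geq2$. In particular, $H^1(\DD,-)$ is right exact. Call a point \emph{rigid} if its support is a closed point of $\A^1_K$. In this proof we abbreviate $\sigma^{-1}\Omega^q$ to $\Omega^q$. It is a subsheaf of the constant sheaf $\Omega^q_{K(t)}$. Put $\sN^q=\ker(\Omega^q\to Q^q)$.

\emph{Step 1: $H^1(\DD,\Omega^q)=0$.} The sheaf $\Omega^q$ is a free $\OO$-module. For $\OO$, use the exact sequence $0\to\OO\to K(t)\to\bigoplus_{z\text{ rigid}}K(t)/\OO_z\to0$ and partial fractions.

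\emph{Step 2: $H^1(\DD,\sN^0)=0$.} For $h\in K(t)$, let $U_h=\{|h|<1\}$ and $Z_h=\DD\setminus U_h$. The sheaf $\sN^0$ is a quotient of the sum of the extensions by zero $\Z_{U_h}$, and $H^1(\DD,\Z_{U_h})$ is a quotient of $H^0(Z_h,\Z)$. So let $n:Z_h\to\Z$ be locally constant, and extend it by zero to $\DD$. Its class dies in $H^1(\DD,\sN^0)$ if there is a $g\in K(t)$ with
\begin{equation}\label{eq:ML}
|g-n(v)h|_v<1\qquad\text{for all }v\in\DD.
\end{equation}
For $n=1$ on $Z_h$, take $g=h$. We may therefore assume that $n$ vanishes at the Gauss point. We then take $g=\sum_zn(z)h_z$, where $z$ runs over the poles of $h$ in $\DD$ and $h_z$ is the principal part at $z$.

We may check \eqref{eq:ML} after extending $K$, so assume that $K$ is algebraically closed and non-trivially valued. The set $Z_h$ has finitely many components, each with a top point in the tree $\DD$. If a component does not contain the Gauss point, choose an open disc $D=\{|t-a|<r\}$ containing it, whose boundary point $\xi\in U_h$ lies just above its top point. Then $D\cap Z_h$ consists of this component and those below it. By linearity, we may therefore assume that $n$ is the characteristic function of such a set $D\cap Z_h$.

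Expand $h$ in a Laurent series on a thin annulus $r'<|t-a|<r$. The negative part is $g$ and the rest is $h-g$. Hence $|g|\leq|h|_\xi<1$ outside $D$, and $|h-g|\leq|h|_\xi<1$ on $D$. This gives \eqref{eq:ML}.

\emph{Step 3: $H^1(\DD,\sN^q)=0$ for $q\geq1$.} Let $\sL\subset\Omega^q_{K(t)}$ be the sum of the subsheaves $\sN^0\dlog a_1\wedge\dots\wedge\dlog a_q$, for $a_i\in K(t)^\times$. By Step 2 and right exactness, $H^1(\DD,\sL)=0$.

At a non-rigid point, $\sL$ and $\sN^q$ have the same stalk. Let $z$ be a rigid point, with minimal polynomial $f$ and residue field $L=K(z)$. The stalk $\sN^q_z$ is the preimage of $N^q(L)$ in $\Omega^q_{\OO_z}$. It is generated by $df\wedge\Omega^{q-1}_{\OO_z}$ and the groups $\sN^0_z\dlog a_1\wedge\dots\wedge\dlog a_q$ with $a_i\in\OO_z^\times$. Therefore
\[\sL_z=\sN^q_z+\dlog f\wedge\sN^{q-1}_z.\]
Thus $\sN^q\subset\sL$. Each $a_i$ has finitely many zeros and poles, so $\sL/\sN^q$ is a direct sum of skyscraper sheaves at rigid points. It suffices to lift the class of $\dlog f\wedge\eta$ at $z$, for $\eta\in\sN^{q-1}_z$, to a global section of $\sL$. As in the splitting of Milnor's residue sequence, we use a trace:
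\[\theta=\Tr_{L(t)/K(t)}\bigl(\dlog(t-z)\wedge\eta(z)\bigr).\]
Here $\eta(z)\in N^{q-1}(L)$ is regarded as a constant form.

If $\psi\in\Omega^q_{L(t)}$ lies in $\sN^q_w$ for all $w\in\DD_L$ over $v\in\DD$, then $\Tr\psi\in\sN^q_v$. For non-rigid $v$, this is Proposition \ref{prop:trace}(1). For rigid $v$, Lemma \ref{lem:mono} applied to $\OO_v\to\OO_v\otimes_KL$ shows that $\Tr\psi$ is regular at $v$, and that its value is a sum of traces of the $\psi(w)$. So Proposition \ref{prop:trace}(1) applies again. It follows that $\theta\in\sN^q_v$ for all $v\neq z$.

At $z$, by (T1) and (T2), we have
\[\theta-\dlog f\wedge\eta=\Tr\psi,\qquad\psi=\dlog(t-z)\wedge(\eta(z)-\eta).\]
At the rational point $t=z$ of $\DD_L$, the form $\eta(z)-\eta$ lies in the ideal generated by $t-z$ and $d(t-z)$. So $\psi$ is a regular multiple of $d(t-z)$, and its value there is $0$. At any other point $w$ over $z$, the function $t-z$ is a unit, and both $\eta(z)$ and $\eta$ lie in $\sN^{q-1}_w$. Hence $\Tr\psi\in\sN^q_z$, and $\theta$ is the required lift.

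\emph{Step 4: global sections.} We now know that $Q^q$ is acyclic, and that $H^0(\DD,Q^q)$ is a quotient of $\Omega^q_B$, where $B$ is the ring of rational functions without poles on $\DD$. Elements of $B$ are uniform limits of polynomials. So the map from $Q^q(K)[t]\oplus Q^{q-1}(K)[t]\,dt$ is surjective.

For injectivity, look at the Gauss point. Its valuation ring $W$ is obtained from $K^\circ[t]$ by inverting the polynomials $g$ of norm $1$. These generate $K(t)^\times$ together with $K^\times$, and $W$ is flat over $K^\circ$. So the stalk of $Q^q$ is $(Q^q(K)\oplus Q^{q-1}(K)dt)\otimes_{K^\circ}W$. By Gauss's lemma, $K^\circ[t]/(g)$ is flat over $K^\circ$. Hence $g$ is injective on $M[t]$ for every $K^\circ$-module $M$, and so $M[t]\to M\otimes W$ is injective.
\end{proof}

\subsection{A K\"unneth formula}

\begin{thm}\label{thm:kunneth}
Let $T\in\Sch_S$ and let $Z\subset T$ be closed. Let $(Y,D)$ be a normal crossings modulus pair with $D=|D|$. Then the product map
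\[\bigoplus_{a+b=q}\uOm^a_{T,Z}\boxtimes\Omega^b_Y(\log D)(-D)\to\uOm^q_{T\times Y,\;Z\times Y\cup T\times D}\]
is a quasi-isomorphism. In particular, $\uOm^q_{Y,D}\cong\Omega^q_Y(\log D)(-D)\otimes_{\OO_S}\uO_S$.
\end{thm}

\begin{proof}
The map is defined because sections of $\Omega^b_Y(\log D)(-D)$ are regular forms, so take values in $P^b$, and vanish at all points of $D$. Both sides commute with \'etale base change in $Y$, by Proposition \ref{prop:descent}(3). So we may assume that $Y=\A^n$ and that $D$ is a union of coordinate hyperplanes. By induction we may assume $n=1$, and by the five lemma $Z=\varnothing$. The case $D=\{0\}$ follows from the case $D=\varnothing$ by taking the fibre of restriction to $t=0$.

So let $D=\varnothing$ and let $T$ be affine. The fibre of $f:(\A^1_T)^\beth\to T^\beth$ over $v$ is $\DD_{\widehat K_v}$. By Lemma \ref{lem:lattice}(2), this identification respects $Q^q$. Proposition \ref{prop:disc} and proper base change give $Rf_*Q^q=Q^q[t]\oplus Q^{q-1}[t]\,dt$. Now apply $R\Gamma(T^\beth,-)$.
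\end{proof}

\subsection{The case of a regular base}
The next proposition is used only to pass from Theorem \ref{thm:DB} to Theorem \ref{thm:regular}. For smooth varieties in characteristic $0$ it is in \cite{CHSW}. We know no published reference in general, so we give a proof. It borrows the use of correspondences from Chatzistamatiou--R\"ulling \cite{CR}, and the use of localising invariants to control cdh cohomology from Elmanto--Morrow \cite{EM}.

\begin{prop}\label{prop:regDB}
If $S$ is regular, then it is Du Bois.
\end{prop}

\begin{proof}
We may assume $S=\Spec R$. By a \emph{cdp sheaf} we mean a presheaf of spectra on projective $S$-schemes which vanishes on $\varnothing$ and makes abstract blow-up squares cartesian. In this proof $\OO(Y)$ means $R\Gamma(Y,\OO_Y)$.

\emph{Step 1: $\uO$ is the cdp sheafification of $\OO$.} For an integral projective $Y$ and a presheaf $H$, put $H\langle Y\rangle=\varinjlim H(Y')$, over the integral projective modifications $Y'\to Y$. This functor of $H$ preserves colimits. It sends the presheaf $\Sigma^\infty_+h_Z$ represented by $Z$ to $\Sigma^\infty_+Z(\kappa(Y))$. On field-valued points, an abstract blow-up square is a pushout along an injection. Hence $H\langle Y\rangle$ is unchanged by cdp sheafification.

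The local rings of $\varprojlim Y'$ are valuation rings, and cohomology commutes with this limit of spectral spaces. So $\OO\langle Y\rangle\cong\uO\langle Y\rangle$ by Lemma \ref{lem:val}. It remains to see that a cdp sheaf $H$ with all $H\langle Y\rangle=0$ is zero. Suppose that $H$ vanishes in dimension $<n$. In dimension $n$, it is then the sum of its values on the reduced irreducible components, and it is invariant under modifications. So it vanishes in dimension $n$.

\emph{Step 2: correspondences.} For $Y$ projective and $T$ quasi-compact and separated over $S$, let $\mathcal C(Y,T)$ be the stable $\infty$-category of exact $R$-linear functors $\Perf(Y)\to\Perf(T)$. Let $K_Y(T)$ be its connective $K$-theory. This is covariant in $Y$ and contravariant in $T$.

Such functors are given by quasi-coherent kernels on the derived product $Y\times^L_ST$ \cite{BFN}. Choose an embedding $Y\subset\PP^N_S$. The sheaves $\OO(j)$ generate $\Perf(Y)$. So by Beilinson's decomposition, the kernels which occur are those whose direct image on $\PP^N_T$ is perfect. Equivalently, they are almost perfect and of finite Tor-amplitude over $T$. Hence $\mathcal C(Y,-)$ and $K_Y$ commute with filtered colimits of rings \cite[\S4.5, \S6.1]{Lur}.

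Suppose that $T$ is $S$ or the spectrum of a valuation ring. Then $\PP^N_T$ is coherent, and its perfect complexes are the bounded complexes with coherent cohomology. For $T=S$, this is where regularity is used. So $\mathcal C(Y,T)$ has a bounded $t$-structure with heart $\mathrm{Coh}(Y\times T)$, and $K_Y(T)=G(Y\times T)$ by the theorem of the heart \cite{Barw}. For closed $Z\subset Y$, localisation and d\'evissage \cite{Qui} identify the cofibre of $K_Z(T)\to K_Y(T)$ with $G((Y\setminus Z)\times T)$. Hence $Y\mapsto K_Y(T)$ sends abstract blow-up squares to pushouts. It follows that
\begin{gather*}
H_1(Y)=\map(K_Y,\uO),\\
H_2(Y)=\map(K_Y(S),\uO(S)),\qquad H_3(Y)=\map(K_Y(S),R)
\end{gather*}
are cdp sheaves. In $H_1$ we take maps of presheaves on $\Sch_S$. We have used that the coconnective cdh sheaf $\uO$ receives no non-zero map from a presheaf with vanishing cdh stalks.

\emph{Step 3: traces.} Hochschild homology over $R$ is symmetric monoidal. So the Dennis trace and evaluation give natural maps
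\[K_Y(T)\to HH(\mathcal C(Y,T)/R)\to\map(HH(Y/R),HH(T/R)),\]
which send a functor to the map that it induces. The maps $A\to HH(A/R)\to A$ and Zariski descent make $\OO$ a natural retract of $HH(-/R)$. We obtain a map $\tau:\OO(Y)\to\map(K_Y,\OO)$, natural in $Y$. Its composite with restriction along $\Sigma^\infty_+h_Y\to K_Y$, $g\mapsto g^*$, is the identity of $\OO$.

The map $\tau$ induces $\OO\to H_1\times_{H_2}H_3$, which factors through $\uO$ by Step 1. Restriction along $\Sigma^\infty_+h_Y\to K_Y$ gives $H_1\to\uO$. The composite $\uO\to H_1\to\uO$ is the identity, again by Step 1. At $Y=S$, the map $H_1(S)\to\uO(S)$ is evaluation at $[\mathrm{id}]\in K_S(S)$. On the fibre product, it therefore agrees with $H_3(S)\to R\to\uO(S)$.

So the identity of $\uO(S)$ factors through $R\to\uO(S)$, and this map is surjective on cohomology. It is injective because $R$ is reduced.
\end{proof}

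\section{The modulus Hodge sheaves}\label{sec:MOm}

Let $\sX$ be a modulus pair. For $v\in\hX^\beth$, put $\rho(v)=|x|_v$, where $x$ is an equation of $\mX$ at the centre of $v$. This is a continuous function, and $\{\rho=1\}=(\iX)^\beth$. Put $\sX^\an=\{\rho>0\}$. By the valuative criterion, an abstract admissible blow-up changes neither this space, nor $\rho$, nor the fields $K_v$.

\begin{defi}\label{def:MOm}
For a real number $\lambda>0$, put
\begin{align*}
F^q_\lambda(\sX)&=\{\omega\in\Omega^q(\iX):\omega(v)\in N^q_{\rho(v)^{-\lambda}}(K_v)\text{ whenever }0<\rho(v)<1\},\\
G^q_\lambda(\sX)&=R\Gamma_c(\sX^\an,Q^q_{\rho^{-\lambda}}).
\end{align*}
The \emph{modulus Hodge sheaf} is $\MOm^q=F^q_1$. Its defining condition is $x\,\omega(v)\in N^q(K_v)$.
\end{defi}

The only other value that we need is $\lambda=1/2$, in \S\ref{sec:converse}.

The complex $G^q_\lambda$ is a presheaf on $\MSm_S$. Indeed, an ambient morphism $f:\sX\to\sY$ satisfies $\rho_\sX\leq\rho_\sY\circ f$, so local sections pull back to $\sX^\an$. A form lies locally in $N^q_r$ for some constant $r$. So the pull-back vanishes near every point where $\rho_\sX=0<\rho_\sY\circ f$, and we get a map between the extensions by zero to $\hY^\beth$ and $\hX^\beth$.

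The proof of Proposition \ref{prop:descent} shows that $G^q_\lambda$ satisfies Nisnevich descent, and that it commutes with filtered colimits of affine pairs $(A,x)$. Multiplication by $x$ identifies $Q^q_{\rho^{-1}}$ with $Q^q$ locally on $\hX$. Hence
\begin{equation}\label{eq:G}
G^q_1(\sX)=R\Gamma\bigl(\hX,\uOm^q_{\hX,\mX}\otimes\OO(\mX)\bigr).
\end{equation}

Let $C^q(\sX)$ be the cone of $R\Gamma(\iX,\Omega^q)\to\uOm^q(\iX)$. By Theorem \ref{thm:kunneth},
\begin{equation}\label{eq:C}
C^q(\sX)=R\Gamma(\iX,\Omega^q\otimes_{\OO_S}C_S).
\end{equation}
Restriction to $\{\rho=1\}$ gives maps $G^q_\lambda(\sX)\to\uOm^q(\iX)\to C^q(\sX)$. Let $\Phi^q_\lambda$ be the fibre of the composite.

\begin{prop}\label{prop:triangle}
We have $H^0\Phi^q_\lambda=F^q_\lambda$, and $F^q_\lambda\to\Phi^q_\lambda$ is an $\MZar$-local quasi-isomorphism. Consequently, $F^q_\lambda$ is an $\MNis$-sheaf on $\MSm_S$, and there is a natural distinguished triangle
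\[R\Gamma_{\MNis}(\sX,F^q_\lambda)\to G^q_\lambda(\sX)\to C^q(\sX)\xrightarrow{+1}.\]
\end{prop}

\begin{proof}
The complex $\Phi^q_\lambda(\sX)$ is the homotopy fibre product of $G^q_\lambda(\sX)$ and $R\Gamma(\iX,\Omega^q)$ over $\uOm^q(\iX)$. So it has no negative cohomology. An element of $H^0$ is a form $\omega$ on $\iX$, together with a compactly supported section $s$ which agrees with $\omega$ on $\{\rho=1\}$.

Let $0<\rho(v)<1$. The sheaf $Q^q_{\rho^{-\lambda}}$ is constant on the ray through $v$. As $s=\omega$ at $v^0$, we have $s=\omega$ on the whole ray. Since $\rho(v^u)\to0$ as $u\to\infty$, compact support forces $s=0$ there. So $\omega\in F^q_\lambda(\sX)$, and $\omega$ determines $s$. Conversely, an element of $F^q_\lambda(\sX)$ gives a section supported on the compact set $\{\rho=1\}$.

By quasi-compactness of $\varprojlim\hY$, it suffices for the second claim to show that $\Phi^q_\lambda(A,x)$ lies in degree $0$ for each local ring $A$ of Recollection \ref{reco}(1). If $x$ is a unit, then it equals $\Omega^q_A$. Otherwise, every $v$ with $0<\rho(v)<1$ has support $\mathfrak p$, and $K_v^\circ$ is the rank one localisation of $A/\mathfrak p$. So these $v$ form a single ray, on which $R\Gamma_c$ is the stalk placed in degree $1$. Therefore $\Phi^q_\lambda(A,x)$ is the fibre of the boundary map
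\begin{equation}\label{eq:stalk}
\Omega^q_{A_{\mathfrak p}}\to Q^q_{\rho(v)^{-\lambda}}(\kappa(\mathfrak p)).
\end{equation}
Restricting to the closed half-line $\{v^u:0\leq u<\infty\}$ shows that this map is evaluation, up to sign. It is surjective, as required.

Finally, $\Phi^q_\lambda$ satisfies Nisnevich descent and inverts abstract admissible blow-ups. So it equals its own $\MNis$-hypercohomology, by Recollection \ref{reco}(2).
\end{proof}

\begin{rema}\label{rem:KM}
Kelly and Miyazaki attach to $(A,x)$ the module $x^{-1}\sqrt{xA}\cdot\underline{\mathrm P}\Omega^q$, where $\underline{\mathrm P}\Omega^*\subset\Omega^*_{A[1/x]}$ is the dg-algebra generated by $A$ and $\dlog(A\cap A[1/x]^\times)$ \cite[Definition 3.1]{KM2}. It is contained in $\MOm^q(A,x)$. For the local rings above, it equals the kernel of \eqref{eq:stalk} with $\lambda=1$. Indeed, it surjects onto $x^{-1}N^q(\kappa(\mathfrak p))$, and it contains the degree $q$ part of the differential ideal generated by $\mathfrak p=x\mathfrak p$. So $\MOm^q$ is the $\MZar$-sheafification of their presheaf, as envisaged in \cite[Remark 3.6]{KM2}.
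\end{rema}

\section{Transfers on $\MOm$}\label{sec:tr}

Let $X,Y\in\Sch_S$, $\alpha\in\Cor_S(X,Y)$ and $\omega\in\Omega^q(Y)$. For a field-valued point $\Spec K\to X$ with $\alpha_K=\sum n_i[z_i]$, put
\begin{equation}\label{eq:transfer}
(\alpha^*\omega)_K=\sum n_i\Tr_{\kappa(z_i)/K}\omega(z_i).
\end{equation}
By (T3), this defines a family $\alpha^*\omega\in\Pi^q(X)$ whose formation commutes with base change in $X$.

\begin{lemma}\label{lem:transfer}
The family $\alpha^*\omega$ belongs to $H^0\uOm^q(X)$.
\end{lemma}

\begin{proof}
The presheaf $\Pi^q$ is cdh separated and contains the cdh sheaf $H^0\uOm^q$. So the claim is cdh local on $X$. By flattening and Noetherian induction \cite[\S4.2]{SV}, we may assume that $\alpha$ is the cycle of a closed subscheme $Z\subset X\times Y$ which is finite and flat over $X$.

First, on each integral closed subscheme $X'\subset X$, the family is given by a K\"ahler form on a dense open subset. Indeed, after shrinking $X'$, the cycle is a sum of flat integral components, each of which is a tower of extensions of the form $A[z]/(f)$. Lemma \ref{lem:mono} and transitivity then apply. The same holds after any base change of finite type.

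Next, let $\Spec V\to X$ be a map from a valuation ring of finite rank. By Proposition \ref{prop:trace}(2), the pull-back of $\alpha^*\omega$ satisfies the conditions of Lemma \ref{lem:val}. So it comes from a form $\eta\in\Omega^q_V$. Write $V=\varinjlim A_i$, with $A_i$ of finite type over $X$ and $\eta$ defined over all $A_i$.

By the first observation, the locus in $\Spec A_i$ where $\alpha^*\omega$ and $\eta$ differ is closed for the constructible topology. These compact sets have empty inverse limit, so one of them is empty. Thus $\alpha^*\omega$ is given by a K\"ahler form on some $\Spec A_i$. Every map from a valuation ring to $X$ factors through one of finite rank, so the schemes obtained in this way form a cdh covering of $X$.
\end{proof}

\begin{thm}\label{thm:transfer}
If $S$ is Du Bois, then \eqref{eq:transfer} makes $\MOm^\bullet$ a complex of sheaves on $\MCor_S$.
\end{thm}

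\begin{proof}
For $X$ smooth over $S$, Theorem \ref{thm:kunneth} gives $H^0\uOm^q(X)=\Omega^q(X)$. So $\alpha^*\omega$ is a K\"ahler form, and it is determined by its values \eqref{eq:transfer}. For a graph it is the usual pull-back. The fibre $(\beta\circ\alpha)_K$ is the sum, with multiplicities $n_i$, of the push-forwards of the fibres $\beta_{\kappa(z_i)}$. Hence (T1) gives $(\beta\circ\alpha)^*=\alpha^*\beta^*$. It also gives $d\alpha^*=\alpha^*d$.

It remains to check the modulus condition. Let $\alpha\in\MCor_S(\sX,\sY)$ and $\omega\in\MOm^q(\sY)$. Take $v$ with $0<\rho_\sX(v)<1$, put $K=\widehat K_v$, and let $L=\kappa(z_i)$ be one of the fields in \eqref{eq:transfer}. The point $z_i$ lies on a component of $\alpha$, whose closure $\overline Z$ is proper over $\hX$. So it extends to $\Spec L^\circ\to\overline Z$, and defines a point $w\in\sY^\an$.

If $y$ is a local equation of $Y^\infty$, then $x/y$ is integral over $\OO_{\overline Z}$. Hence $\rho_\sX(v)\leq\rho_\sY(w)$. If $\rho_\sY(w)<1$, then $y\,\omega(z_i)\in N^q(L)$. If $\rho_\sY(w)=1$, then $\omega(z_i)\in P^q(L)$. In both cases $x\,\omega(z_i)\in N^q(L)$. Proposition \ref{prop:trace}(1) and Lemma \ref{lem:lattice}(2) now give $x\,(\alpha^*\omega)(v)\in N^q(K_v)$.
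\end{proof}

\section{Cube invariance and blow-up invariance}\label{sec:inv}

In this section we fix $q\geq0$.

\begin{prop}\label{prop:cube}
The cohomology $H^*_{\MNis}(-,\MOm^q)$ is cube invariant on all modulus pairs if and only if $S$ is Du Bois.
\end{prop}

\begin{proof}
Apply Theorem \ref{thm:kunneth} to $(\hX,\mX)$ and $(\PP^1,\infty)$. By \eqref{eq:G}, the complex $G^q_1(\sX\otimes\bcube)$ is the cohomology on $\hX\times\PP^1$ of
\[\bigl(\uOm^q_{\hX,\mX}(\mX)\boxtimes\OO_{\PP^1}\bigr)\oplus\bigl(\uOm^{q-1}_{\hX,\mX}(\mX)\boxtimes\Omega^1_{\PP^1}(\log\infty)\bigr).\]
As $\Omega^1_{\PP^1}(\log\infty)=\OO(-1)$, this is $G^q_1(\sX)$. So $G^q_1$ is cube invariant for every $S$.

By Proposition \ref{prop:triangle}, the cohomology of $\MOm^q$ is therefore cube invariant exactly when $C^q$ is. This is the case if $C_S=0$. Conversely, take $\sX=(\A^q_U,\varnothing)$ with $U\subset S$ affine open. By \eqref{eq:C}, the cone of $C^q(\sX)\to C^q(\sX\otimes\bcube)$ is a non-empty direct sum of copies of $R\Gamma(U,C_S)$. So cube invariance forces $C_S=0$.
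\end{proof}

For a normal crossings pair, $\sE^q_\sX$ is a subsheaf of $\MOm^q_\sX$. By Recollection \ref{reco}(2), the next statement is a blow-up invariance in the colimit over all abstract admissible blow-ups, including the singular ones.

\begin{prop}\label{prop:blowup}
Let $\sX$ be a normal crossings modulus pair, and let $j:\iX\to\hX$ be the inclusion. The cone of $R\Gamma(\hX,\sE^q_\sX)\to R\Gamma_{\MNis}(\sX,\MOm^q)$ is
\[R\Gamma\bigl(\hX,(j_*\Omega^q_{\iX}/\sE^q_\sX)\otimes_{\OO_S}C_S\bigr)[-1].\]
It vanishes for all such $\sX$ if and only if $S$ is Du Bois.
\end{prop}

\begin{proof}
Theorem \ref{thm:kunneth} and \eqref{eq:G} give $G^q_1(\sX)=R\Gamma(\hX,\sE^q_\sX\otimes_{\OO_S}\uO_S)$, compatibly with restriction to $\iX$. By Proposition \ref{prop:triangle}, the cone is therefore the fibre of
\[R\Gamma(\hX,\sE^q_\sX\otimes C_S)\to R\Gamma(\iX,\Omega^q\otimes C_S).\]
This gives the formula, since $j$ is affine and $j_*\Omega^q_{\iX}/\sE^q_\sX$ is flat over $S$. For $U\subset S$ affine open and $\sX=(\A^{q+1}_U,\{t_1=0\})$, the cone is a non-empty direct sum of copies of $R\Gamma(U,C_S)[-1]$. The last claim follows.
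\end{proof}

\section{The modulus Hodge realisation}\label{sec:real}

\subsection{Representability over a Du Bois base}

\begin{proof}[Proof of Theorem \ref{thm:DB}, Theorem \ref{thm:regular} and Corollary \ref{cor:dR}]
The equivalences in Theorem \ref{thm:DB} are Propositions \ref{prop:cube} and \ref{prop:blowup}. Suppose that $S$ is Du Bois. By Theorem \ref{thm:transfer}, $\MOm^q$ is a sheaf with transfers. By Recollection \ref{reco}(3) and Proposition \ref{prop:cube}, it is a $\bcube$-local object, so it lies in $\MDM_S$. Proposition \ref{prop:triangle} and \eqref{eq:G} give
\begin{equation}\label{eq:all}
\Hom_{\MDM_S}(M(\sX),\MOm^q[n])\cong H^n_\Zar\bigl(\hX,\uOm^q_{\hX,\mX}\otimes\OO(\mX)\bigr)
\end{equation}
for every modulus pair $\sX$. If $\sX$ has normal crossings, Proposition \ref{prop:blowup} gives \eqref{eq:main}.

The complex $\MOm^{\geq i}$ is bounded below. So the spectral sequence of its stupid filtration converges, and shows that it is $\bcube$-local with the stated hypercohomology. Finally, regular schemes are Du Bois by Proposition \ref{prop:regDB}.
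\end{proof}

\subsection{Necessity of the Du Bois condition}\label{sec:converse}

\begin{prop}\label{prop:split}
Suppose that some $E\in\MDM_S$ has natural isomorphisms \eqref{eq:E}. Then, on every affine open subscheme of $S$, the map $\OO_S\to\uO_S$ has a left inverse in the derived category of abelian Zariski sheaves.
\end{prop}

\begin{proof}
We work in the derived category of abelian presheaves on $\MSm_S$, and replace $E$ by $R\Gamma_{\MNis}(-,E)$. Then $E$ is cube invariant, and $\Hom(-,E)$ inverts $\MNis$-local quasi-isomorphisms. By restriction, we may assume that $S$ is affine.

\emph{Step 1: a map $F^0_{1/2}\to E$.} Let $B(\sX)$ be the set of $a\in\OO(\iX)$ such that $xa^2$ is regular on some abstract admissible blow-up of $\sX$. Let $\mathcal P_n=(\PP^n_S,2H)$, where $H$ is the hyperplane at infinity.

Given $a_1,\dots,a_n\in\OO(\iX)$, blow up so that the fractional ideal $I=(1,a_1,\dots,a_n)$ is invertible. The resulting map to $\PP^n$ is an ambient morphism to $\mathcal P_n$ exactly when $xI^2\subset\OO$. Locally $I$ is generated by one of $1,a_1,\dots,a_n$, so this holds exactly when all $xa_i^2$ are regular. Hence $B$ is a presheaf of abelian groups, and $B^n$ is represented by $\mathcal P_n$.

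The Breen--Deligne resolution \cite[Theorem 4.5]{Sch} is a functorial resolution
\[\cdots\to\Z[B^2]\to\Z[B]\to B\to0\]
whose terms are finite sums of the $\Z[B^n]$, with first differential $[a,b]\mapsto[a+b]-[a]-[b]$. By \eqref{eq:E}, the cohomology of $E(\mathcal P_n)$ is $H^*(\PP^n_S,\OO(H))$, which lies in degree $0$. Hence $\Hom(B,E)$ is the group of additive elements of $H^0(\PP^1_S,\OO(\infty))$. Naturality applies here because the sum and the two projections $\mathcal P_2\to\mathcal P_1$ become ambient on normal crossings blow-ups of $\mathcal P_2$.

The coordinate $t$ is additive, so it defines a map $B\to E$. Moreover $F^0_{1/2}\subset B$, as one checks on the local rings of Recollection \ref{reco}(1): there, $|xa^2|_v<1$ implies $xa^2\in A$. We obtain a map $\phi:F^0_{1/2}\to E$. For $U\subset S$ open, it sends $a\in\OO(U)=F^0_{1/2}(U,\varnothing)$ to $a^*t=a$.

\emph{Step 2: $\Hom(C^0[n],E)=0$ for all $n$.} Write $P^{\bcube}$ for the presheaf $\sX\mapsto P(\sX\otimes\bcube)$. Pull-back followed by multiplication by $t$ gives $h:C^0\to(C^0)^{\bcube}$. Its restrictions to the sections $0$ and $1$ satisfy $i_0^*h=0$ and $i_1^*h=\mathrm{id}$. By cube invariance, $i_0^*=i_1^*$ as maps $E^{\bcube}\to E$. So any $\psi:C^0[n]\to E$ satisfies
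\[\psi=i_1^*\circ\psi^{\bcube}\circ h=i_0^*\circ\psi^{\bcube}\circ h=0.\]

\emph{Step 3: conclusion.} By Proposition \ref{prop:triangle}, $\phi$ extends to $\Phi^0_{1/2}$. By Step 2, it extends further to $G^0_{1/2}$. Restrict the maps $F^0_{1/2}\to G^0_{1/2}\to E$ to the pairs $(U,\varnothing)$, and sheafify on $S$. We obtain $\OO_S\to\uO_S\to\OO_S$, and the composite is the identity by Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
If $S$ is Du Bois, take $E=\MOm^0$. For the converse we follow the proof of Kov\'acs's splitting criterion, which needs only an additive splitting. By \cite[Corollary 3.4]{KS}, for a reduced complex variety $S$, the map
\[H^i_{\mathfrak m_s}(\OO_{S,s})\to H^i_{\mathfrak m_s}(\uO_{S,s})\]
is surjective for all $i$ and all points $s\in S$. By Proposition \ref{prop:split}, it is injective. So $R\Gamma_{\mathfrak m_s}(C_{S,s})=0$ for all $s$.

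If $C_S\neq0$, let $s$ be a generic point of its support. Then $C_{S,s}$ is supported at the closed point, so $C_{S,s}=R\Gamma_{\mathfrak m_s}(C_{S,s})=0$. This is a contradiction, and hence $S$ is Du Bois.
\end{proof}

\end{document}
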